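\documentclass{amsart}
\usepackage{amssymb}

\newenvironment{named}[1]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Theorem #1}]}{\end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

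\title{A splitting theorem for Frobenius pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a local homomorphism of noetherian local rings induces the zero map on the Tor modules of the residue fields in all large degrees, then the residue field of the source is a direct summand of a perfect complex over the target. This applies to the Frobenius endomorphism $F$. It follows that Herzog's test for finite projective dimension needs only $F$ itself, and not its iterates. In the second part we deduce that $F_*A$ generates the bounded derived category of every $F$-finite noetherian ring $A$, and we prove the corresponding statement for schemes. This was known for high iterates of $F$ and for complete intersections.
\end{abstract}

\maketitle

This paper rests on one splitting criterion (Theorem \ref{main}). Let $u:(A,\m,k)\to(B,\n,l)$ be a local homomorphism of noetherian local rings. If $\Tor_i^A(k,k)\to\Tor_i^B(l,l)$ is zero for all large $i$, then $k$ is a direct summand, in the derived category of $A$, of a perfect complex of $B$-modules. The Frobenius endomorphism $F$ satisfies the hypothesis. As a result, several theorems that were available only for high iterates $F^e$ hold for $F$ itself. We describe these applications first, and then the method.\\

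\noindent\emph{A. Generation of the derived category.} An object \emph{generates} a triangulated category if it lies in no proper thick subcategory, that is, if every object can be built from it by shifts, cones and direct summands. It is a \emph{strong} generator if the number of cones needed is bounded. A scheme of characteristic $p>0$ is \emph{$F$-finite} if its Frobenius morphism is finite. The following result is proved in \cite{BILMP}.

\begin{named}{(Ballard, Iyengar, Lank, Mukhopadhyay, Pollitz)}
Let $X$ be an $F$-finite noetherian scheme of characteristic $p$, and let $\cG$ be a generator of the category of perfect complexes on $X$. Then $F^e_*\cG$ generates $D^b(\coh X)$ whenever $p^e$ exceeds the codepth of $X$. If $X$ is locally complete intersection, the same holds for every $e\geq1$.
\end{named}

Here the codepth is the largest difference between embedding dimension and depth at a point. The theorem leaves open whether the restriction on $e$ is ever needed, and to our knowledge this was open even for artinian rings. We show that it is never needed.

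\begin{named}{\ref{global}.}
Let $X$ and $\cG$ be as above, and let $\cM\in D^b(\coh X)$ have support $X$. Then $F^e_*(\cG\lotimes\cM)$ generates $D^b(\coh X)$ for every $e\geq1$. It is a strong generator if $X$ is separated.
\end{named}

In particular, every finitely generated module over an $F$-finite noetherian ring $A$ can be built from the single module $F_*A$. The underlying local statement (Theorem \ref{frob}) does not require $F$-finiteness.\\

\noindent\emph{B. Herzog's theorem for a single Frobenius map.} Let $L$ be a finitely generated module over a noetherian local ring $A$ of characteristic $p$. Peskine and Szpiro \cite{PS} proved that $\Tor^A_i(L,F^e_*A)=0$ for all $i,e>0$ when $L$ has finite projective dimension. A converse was found in \cite{He}.

\begin{named}{(Herzog)}
If $\Tor_i^A(L,F^e_*A)=0$ for all $i>0$ and infinitely many $e$, then $L$ has finite projective dimension.
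\end{named}

Koh and Lee \cite{KL} showed that one sufficiently large $e$ is enough, and Avramov and Miller \cite{AM} showed that any $e\geq 1$ will do over a complete intersection. See \cite{Mi} for a survey, and \cite{TY}, \cite{AIM}, \cite{AHIY} for later work. We prove that any $e\geq1$ will do over every ring. Moreover, it suffices to have vanishing in an explicit number of consecutive degrees, which depends only on $A$ (Theorem \ref{herzog}).\\

\noindent\emph{C. Gorenstein and regular rings.} The Gorenstein criteria of Goto \cite{Go} and of Iyengar and Sather-Wagstaff \cite{IS} use a single Frobenius map, but they ask for a duality condition besides the vanishing of $\Ext_A^i(F_*A,A)$. We show that vanishing for large $i$ is enough. We also show that $A$ is regular as soon as $\Tor_i^A(F_*A,F_*A)$ or $\Ext^i_A(F_*A,F_*A)$ vanishes for large $i$ (Theorem \ref{regular}). This contains the regularity criteria of Kunz \cite{Ku1} and Rodicio \cite{Ro}, in which $F_*A$ is assumed to be flat or of finite flat dimension.\\

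\noindent\emph{D. Other homomorphisms.} The criterion also applies to the power maps of affine monoid algebras in any characteristic, and to lifts of Frobenius. The conclusions in A and B fail for general contracting endomorphisms (Examples \ref{other}).\\

A vanishing hypothesis like ours appears in Majadas' descent theorem for formal smoothness \cite[Theorem 1]{Ma}. There, all that is used about Frobenius, or about a power of a contracting endomorphism, is that it induces a zero map in Andr\'e-Quillen homology. This vanishing is played against an injectivity theorem of Avramov \cite{Av1}, which requires finite flat dimension. We keep the first ingredient, with Tor in place of Andr\'e-Quillen homology (see Remark \ref{AQ}). The second is not available, since $F_*A$ has infinite flat dimension whenever $A$ is singular. We prove an injectivity statement for the inclusion of bounded maps into all maps between two complexes. The obstruction to splitting is a bounded map whose class is zero in the larger complex, and so it vanishes.

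Some other ingredients are borrowed as well. The complex of bounded maps is the one used to define stable cohomology \cite{AV}. The finite length model of the Koszul complex is due to Serre, and it was applied to contracting endomorphisms in \cite{AIM} and \cite{AHIY}. The change of basis in Step 2 of the proof of Theorem \ref{main} is the familiar trivialization behind the Hopf algebra structure of $\Tor^A(k,k)$; compare \cite{GL}.

The first section treats local rings, and the second passes to schemes. The standard facts that we use are collected, with references, in an Appendix.

\section{Local rings}

Complexes are graded homologically, and $|x|$ is the degree of $x$. We write $D(A)$ for the derived category of $A$-modules and $u_*$ for restriction of scalars along $u$. For a complex $G$, we denote by $G_{\leq h}$ the subcomplex formed by the terms of degree at most $h$.

Let $(B,\n,l)$ be a noetherian local ring, and let $K$ be the Koszul complex on a minimal set of generators of $\n$. We denote by $d(B)$ the embedding dimension of $B$. We denote by $\lambda(B)$ the least integer $\lambda>d(B)$ such that the subcomplex $J\subset K$ with $J_i=\n^{\lambda-i}K_i$ is exact. Such an integer exists by Appendix 2.

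\begin{thm}\label{main}
Let $u:(A,\m,k)\to(B,\n,l)$ be a local homomorphism of noetherian local rings, and let $G'$ be the minimal free resolution of $l$ over $B$. The following are equivalent.\\*
(i) The homomorphism $\Tor^A_i(k,k)\to\Tor^B_i(l,l)$ is zero for all large $i$.\\*
(ii) For some $h\geq 0$, the inclusion $k\to u_*l$ factors in $D(A)$ through the augmentation $u_*(G'_{\leq h})\to u_*l$.

If the map in (i) is zero for all $i>\nu$, where $\nu\geq0$, then (ii) holds with
$$h=(\nu+1)(2^{\lambda(B)}-1)+d(B).$$
\end{thm}

\begin{proof}
Let $G$ be the minimal free resolution of $k$ over $A$. If (ii) holds, the factorization is represented by an $A$-linear chain map $G\to G'_{\leq h}\subset G'$ lifting $k\to l$. This chain map induces the homomorphism in (i), which is therefore zero for $i>h$.

Assume now that the homomorphism in (i) is zero for $i>\nu$. Put $\lambda=\lambda(B)$ and $d=d(B)$. All elements considered below are homogeneous.\\

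\noindent\emph{Step 1. Bounded maps.} By Appendix 1, $G$ and $G'$ are DG algebras, and $u$ extends to a morphism of DG algebras $\psi:G\to G'$. Our hypothesis says that $\psi(G_i)\subset\n G'$ for $i>\nu$.

Let $\bar K=K/J$, with $K$ and $J$ as above. The projection $K\to\bar K$ is a quasi-isomorphism, and $\n^\lambda\bar K=0$. Put
$$C=G'\otimes_B\bar K,$$
and regard it as a DG $G$-module via $\psi$. Each $\n^rC$ is a DG submodule, $\n^\lambda C=0$, and
\begin{equation}\label{raise}
G_i\cdot\n^rC\subset\n^{r+1}C\qquad\text{for } i>\nu \text{ and } r\geq0.
\end{equation}
Consider the complex $\cH=\Hom_A(G,C)$ and its subcomplexes $\cH^r=\Hom_A(G,\n^rC)$. We have $\cH^0=\cH$ and $\cH^\lambda=0$. For $m\geq0$, let $\cB(m)\subset\cH$ be the graded subgroup of maps that vanish on $G_i$ for all $i>m$. Since $\partial f=\partial_C\circ f-(-1)^{|f|}f\circ\partial_G$, we have
\begin{equation}\label{bound}
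\partial\,\cB(m)\subset\cB(m+1).
\end{equation}

\noindent\emph{Step 2. A change of basis.} Choose a homogeneous basis $V$ of the $A$-module $G$ with $V\cap G_0=\{1\}$. We view $G\otimes_AG$ as a DG $G$-module through the left factor. As a graded $G$-module, it is free on the elements $1\otimes v$ with $v\in V$.

The augmentation $G\otimes_AG\to k\otimes_AG$ is a surjective quasi-isomorphism, so it is surjective on cycles. Its target has zero differential. Hence each $1\otimes v\in k\otimes_AG$ lifts to a cycle
$$z_v=\sum_{|w|\leq|v|}a_{vw}\otimes w,\qquad a_{vw}\in G_{|v|-|w|},$$
and we take $z_1=1\otimes1$. For each $i$, the entries $a_{vw}$ with $|v|=|w|=i$ form a finite square matrix over $A$ which is congruent to the identity modulo $\m$. So the block triangular matrix $(a_{vw})$ is invertible. The $z_v$ are therefore another basis of the graded $G$-module $G\otimes_AG$, and
$$1\otimes w=\sum_{|v|\leq|w|}a'_{wv}z_v,\qquad a'_{wv}\in G_{|w|-|v|}.$$

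Every $f\in\cH$ extends uniquely to a $G$-linear map $\tilde f:G\otimes_AG\to C$, and $f\mapsto\tilde f$ is an isomorphism of complexes $\cH\to\Hom_G(G\otimes_AG,C)$. Put $\kappa_v(f)=\tilde f(z_v)$. Then
\begin{equation}\label{coord}
\kappa_v(f)=\sum_w\pm\, a_{vw}f(w),\qquad f(w)=\sum_v\pm\, a'_{wv}\kappa_v(f).
\end{equation}
A map $f$ of a given degree is determined by the elements $\kappa_v(f)\in C_{|f|+|v|}$, and these can be prescribed arbitrarily. We have $f\in\cH^r$ if and only if all the $\kappa_v(f)$ lie in $\n^rC$. Since $z_v$ is a cycle, $\kappa_v(\partial f)=\partial\kappa_v(f)$.

Define $\rho_m:\cH\to\cH$ by
$$\kappa_v(\rho_mf)=\kappa_v(f)\ \text{ if } |v|\leq m,\qquad \kappa_v(\rho_mf)=0\ \text{ if } |v|>m.$$
It is an idempotent chain map, and it preserves each $\cH^r$. We will need the following two properties.\\

(a) \emph{If $g\in\cH^r\cap\cB(m)$, then $g-\rho_{m+\nu}\,g\in\cH^{r+1}$.}

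Let $|v|>m+\nu$. In the first formula of \eqref{coord} for $\kappa_v(g)$, only terms with $|w|\leq m$ occur, and for these $|a_{vw}|>\nu$. So $\kappa_v(g)\in\n^{r+1}C$ by \eqref{raise}.\\

(b) \emph{If $y\in\cH^r$ and $\rho_my=y$, then there is $b\in\cH^r\cap\cB(m+\nu)$ with $y-b\in\cH^{r+1}$.}

In the same way, the second formula of \eqref{coord} gives $y(w)\in\n^{r+1}C$ for $|w|>m+\nu$. Let $b$ agree with $y$ on $G_i$ for $i\leq m+\nu$, and let it be zero on the other $G_i$.\\

\noindent\emph{Step 3. Injectivity.} Put $c_t=(2\nu+2)(2^t-1)$, so that $c_0=0$ and $c_{t+1}=2c_t+2\nu+2$. We prove the following statement by induction on $t\geq0$, for all $r,m\geq0$ at once.

\begin{quote}
$(I_t)$ \ If $g\in\cB(m)$ and $g-\partial y\in\cH^{r+t}$ for some $y\in\cH^r$, then $g-\partial b\in\cH^{r+t}$ for some $b\in\cH^r\cap\cB(m+c_t)$.
\end{quote}

For $t=0$ we have $g\in\cH^r$, and we take $b=0$. Assume $(I_t)$, and let $g\in\cB(m)$ and $y\in\cH^r$ satisfy $g-\partial y\in\cH^{r+t+1}$.

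By $(I_t)$ and \eqref{bound}, there is $b_1\in\cH^r\cap\cB(m+c_t)$ such that
$$g_1=g-\partial b_1\in\cH^{r+t}\cap\cB(m_1),\qquad\text{where } m_1=m+c_t+1.$$
We have $g_1-\partial(y-b_1)\in\cH^{r+t+1}$. Apply the chain map $\rho_{m_1+\nu}$ to this element, and put $y_1=\rho_{m_1+\nu}(y-b_1)\in\cH^r$. By (a), $g_1$ is unchanged modulo $\cH^{r+t+1}$. Hence
$$g_1-\partial y_1\in\cH^{r+t+1}.$$
By (b), there is $b_2\in\cH^r\cap\cB(m_1+2\nu)$ with $y_1-b_2\in\cH^{r+1}$. The element $g_2=g_1-\partial b_2$ lies in $\cB(m_1+2\nu+1)$ and satisfies
$$g_2-\partial(y_1-b_2)\in\cH^{(r+1)+t}.$$
So we may apply $(I_t)$ a second time, with $r+1$ in place of $r$. We obtain
$$b_3\in\cH^{r+1}\cap\cB(m_1+2\nu+1+c_t)\quad\text{with}\quad g_2-\partial b_3\in\cH^{r+t+1}.$$
Since $m_1+2\nu+1+c_t=m+c_{t+1}$, the element $b=b_1+b_2+b_3$ proves $(I_{t+1})$.\\

\noindent\emph{Step 4. The obstruction vanishes.} Let $x\in\cH$ be the map of degree $0$ with $\kappa_1(x)=1\otimes1\in C_0$ and $\kappa_v(x)=0$ for $v\neq1$. It is a cycle, $\rho_0x=x$, and $x(1)=1\otimes 1$. By (b), there is $b_0\in\cB(\nu)$ with $b_0-x\in\cH^1$.

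The obstruction to $b_0$ being a chain map is $g=\partial b_0\in\cB(\nu+1)$. It is a boundary in $\cH^1$, because $g=\partial(b_0-x)$. We apply $(I_{\lambda-1})$ with $r=1$. As $\cH^\lambda=0$, we obtain $g=\partial b$ for some $b\in\cH^1\cap\cB(n)$ of degree $0$, where
$$n=\nu+1+c_{\lambda-1}=(\nu+1)(2^\lambda-1).$$
Thus $f=b_0-b$ is an $A$-linear chain map $G\to C$ which vanishes in degrees greater than $n$ and satisfies $f(1)\equiv1\otimes1$ modulo $\n C$. Its image lies in $G'_{\leq n}\otimes_B\bar K$. Its composition with the augmentation $C\to l$ sends $1$ to $1$, and so represents the inclusion $k\to l$.

Put $P=G'_{\leq n}\otimes_BK$. The projection $P\to G'_{\leq n}\otimes_B\bar K$ is a surjective quasi-isomorphism, so $f$ lifts to an $A$-linear chain map $G\to P$ (Appendix 3). Since $P$ is a bounded complex of free $B$-modules, its augmentation $P\to l$ lifts to a $B$-linear chain map $P\to G'$. The image of the latter lies in $G'_{\leq n+d}$, because $P$ is zero in degrees greater than $n+d$. The composition $G\to P\to G'_{\leq n+d}$ gives (ii).
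\end{proof}

\begin{rem}\label{AQ}
Suppose that $k$ has characteristic zero. Then $\Ext_A(k,k)$ is the enveloping algebra of the graded Lie algebra given by the Andr\'e-Quillen cohomology of $A\to k$ \cite{Qu}. By the Poincar\'e-Birkhoff-Witt theorem, condition (i) amounts to the vanishing of $H_n(A,k,l)\to H_n(B,l,l)$ for all even $n$ and for all large $n$. The regularity criteria obtained from \cite{Ma} need vanishing only for $n=2$, but they assume finite flat dimension. We do not use this remark below.
\end{rem}

We will apply the theorem through two corollaries.

\begin{cor}\label{summand}
Let $u$ and $h$ satisfy condition (ii) of Theorem \ref{main}. Let $M$ be a complex of $B$-modules with $H_i(M)=0$ for $i<0$ and $H_0(M)\neq\n H_0(M)$. Then $k$ is a direct summand of $u_*(G'_{\leq h}\otimes_BM)$ in $D(A)$.
\end{cor}

\begin{proof}
Put $P=G'_{\leq h}$, and let $\pi:P\to l$ be the augmentation. Choose an element of $H_0(M)$ and a $B$-linear map $H_0(M)\to l$ sending it to $1$. They define morphisms $B\to M\to l$ in $D(B)$ whose composition is the canonical surjection. So $\pi$ factors as
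$$P\to P\otimes_BM\to P\otimes_Bl\to l.$$
By (ii), the inclusion $k\to u_*l$ then factors through $u_*(P\otimes_BM)$. This inclusion has an $A$-linear retraction, since it is a map of $k$-vector spaces.
\end{proof}

\begin{cor}\label{vanishing}
Let $u$ and $h$ satisfy condition (ii) of Theorem \ref{main}, and let $M$ be a $B$-module with $M\neq\n M$. Let $L$ be a complex of $A$-modules and $i$ an integer.\\*
(i) If $\Tor^A_j(L,u_*M)=0$ for $i-h\leq j\leq i$, then $\Tor^A_i(L,k)=0$.\\*
(ii) If $\Ext_A^j(L,u_*M)=0$ for $i\leq j\leq i+h$, then $\Ext^i_A(L,k)=0$.\\*
(iii) If $\Ext_A^j(u_*M,L)=0$ for $i-h\leq j\leq i$, then $\Ext^i_A(k,L)=0$.
\end{cor}

\begin{proof}
The complex $Y=u_*(G'_{\leq h}\otimes_BM)$ is concentrated in degrees $0,\dots,h$, and each of its terms is a finite direct sum of copies of $u_*M$. Filter it by the subcomplexes $Y_{\leq j}$. The long exact sequences give $\Tor_i^A(L,Y)=0$, $\Ext^i_A(L,Y)=0$ and $\Ext^i_A(Y,L)=0$ in the respective cases. Now apply Corollary \ref{summand}.
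\end{proof}

\noindent\emph{Applications}\\

In A, B and C below, $(A,\m,k)$ is a noetherian local ring of characteristic $p>0$, $G$ is the minimal free resolution of $k$, and
$$h=2^{\lambda(A)}-1+d(A).$$
We do not assume that $A$ is $F$-finite. Note that $h>\dim A$.\\

\noindent\emph{A. Generation of the derived category.}

The next lemma is known: it is a case of the fact that Frobenius annihilates the higher homotopy groups of a simplicial commutative ring of characteristic $p$ \cite[Proposition 11.6]{BS}. We include a short proof.

\begin{lem}\label{zero}
For all $e\geq1$ and $i\geq1$, the endomorphism of $\Tor^A_i(k,k)$ induced by $F^e$ is zero.
\end{lem}

\begin{proof}
Put $q=p^e$, and let $R_\bullet\to k$ be a simplicial resolution by polynomial $A$-algebras. The $q$-th power map of $R_\bullet$ is an $F^e$-semilinear chain map lifting the $q$-th power map of $k$. So the endomorphism in question is induced by the $q$-th power map of the simplicial ring $S_\bullet=k\otimes_AR_\bullet$.

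A class in $H_i(S_\bullet)$ is represented by an element $z\in S_i$ all of whose faces $d_jz$ are zero. Put
$$w=s_0(z^{q-1})\,(s_0z-s_1z)\in S_{i+1},$$
where $s_0$ and $s_1$ are degeneracy maps. We have $d_0s_0=d_1s_0=d_1s_1=\mathrm{id}$, $d_0s_1=s_0d_0$, and $d_js_0=s_0d_{j-1}$ for $j\geq2$. Hence $d_0w=z^q$ and $d_jw=0$ for $j\geq1$. Thus $z^q$ is a boundary.
\end{proof}

\begin{thm}\label{frob}
Let $e\geq1$, and let $M$ be a nonzero bounded complex of $A$-modules with finitely generated homology, not exact. Then a shift of $k$ is a direct summand of $F^e_*(G_{\leq h}\otimes_AM)$ in $D(A)$. In particular, $k$ lies in the thick subcategory generated by $F^e_*M$.
\end{thm}

\begin{proof}
By Lemma \ref{zero}, Theorem \ref{main} applies to $u=F^e$ with $\nu=0$. Shift $M$ so that its lowest nonzero homology module is $H_0(M)$. By Nakayama's lemma $H_0(M)\neq\m H_0(M)$, and Corollary \ref{summand} applies. For the last assertion, note that $G_{\leq h}\otimes_AM$ is obtained from finitely many shifts of $M$ by taking cones, and that $F^e_*$ is exact.
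\end{proof}

In Section 2 we pass from the residue fields to the whole derived category.\\

\noindent\emph{B. Herzog's theorem for a single Frobenius map.}

\begin{thm}\label{herzog}
Let $e\geq1$. Let $L$ be a finitely generated $A$-module, and let $M$ be an $A$-module with $M\neq\m M$, for instance $M=A$.\\*
(i) If $\Tor^A_j(L,F^e_*M)=0$ for $h+1$ consecutive values of $j\geq0$, then $L$ has finite projective dimension.\\*
(ii) If $\Ext_A^j(L,F^e_*M)=0$ for $h+1$ consecutive values of $j\geq0$, then $L$ has finite projective dimension.\\*
(iii) If $\Ext_A^j(F^e_*M,L)=0$ for $h+1$ consecutive values of $j\geq0$, then $L$ has finite injective dimension.
\end{thm}

\begin{proof}
By Lemma \ref{zero} and Theorem \ref{main}, Corollary \ref{vanishing} applies to $u=F^e$. In cases (i) and (ii) it gives $\Tor^A_i(L,k)=0$ or $\Ext^i_A(L,k)=0$ for some $i\geq0$. In case (iii) it gives $\Ext^i_A(k,L)=0$ for some $i\geq h>\dim A$. We conclude by Appendix 4.
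\end{proof}

\begin{rem}
We make no claim that $h$ is optimal. In particular, we do not decide whether the vanishing of a single module $\Tor_j^A(L,F_*A)$ with $j>0$ is enough, as it is over complete intersections \cite{AM}.
\end{rem}

\noindent\emph{C. Gorenstein and regular rings.}

\begin{thm}\label{regular}
Let $e\geq1$, and let $M$ be an $A$-module with $M\neq\m M$.\\*
(i) If $\Ext^j_A(F^e_*M,A)=0$ for $h+1$ consecutive values of $j\geq0$, then $A$ is Gorenstein.\\*
(ii) If $\Tor_j^A(F^e_*M,F^e_*M)=0$ for $2h+1$ consecutive values of $j\geq0$, then $A$ is regular.\\*
(iii) If $\Ext^j_A(F^e_*M,F^e_*M)=0$ for $2h+1$ consecutive values of $j\geq0$, then $A$ is regular.
\end{thm}

\begin{proof}
Part (i) is the case $L=A$ of Theorem \ref{herzog} (iii). In (ii), Corollary \ref{vanishing} (i) with $L=F^e_*M$ shows that $\Tor^A_j(F^e_*M,k)=0$ for $h+1$ consecutive values of $j\geq 0$. In (iii), Corollary \ref{vanishing} (iii) shows the same for $\Ext^j_A(k,F^e_*M)$. In both cases $k$ has finite projective dimension, by Theorem \ref{herzog} with $L=k$.
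\end{proof}

\noindent\emph{D. Other homomorphisms.}

Theorems \ref{frob}, \ref{herzog} and \ref{regular} use only condition (ii) of Theorem \ref{main}. With a suitable $h$, they therefore hold for the endomorphisms in (a) and (b) below.

\begin{ex}\label{other}
(a) Let $k$ be any field and $\Gamma\subset\mathbb{N}^r$ a finitely generated submonoid. Let $A$ be the localization of $k[\Gamma]$ at the ideal generated by the nonconstant monomials. For $n\geq2$, let $u$ be the endomorphism induced by $\gamma\mapsto n\gamma$.

Order $\Gamma$ by setting $\beta\leq\gamma$ when $\gamma-\beta\in\Gamma$. For $\gamma\neq0$, the bar construction identifies the component of degree $\gamma$ of $\Tor_i^A(k,k)$ with the reduced homology $\tilde H_{i-2}$ of the open interval $(0,\gamma)$ \cite{LS}. Under this identification, $u$ acts through the map $(0,\gamma)\to(0,n\gamma)$ given by $\beta\mapsto n\beta$. Since $\beta\leq n\beta$, this map is homotopic to the inclusion. The inclusion factors through the contractible poset $(0,\gamma]$. So Theorem \ref{main} applies with $\nu=0$.\\

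(b) Let $(A,\m,k)$ be a noetherian local ring in which the prime number $p\in\m$ is not a zero divisor. Let $u$ be an endomorphism of $A$ that induces the Frobenius map of $A/pA$. By Theorem \ref{main} and Lemma \ref{zero} for $A/pA$, the inclusion $k\to u_*k$ factors through $u_*P\to u_*k$, for some morphism $P\to k$ from a perfect complex of $A/pA$-modules. This complex is also perfect over $A$. Hence $P\to k$ factors through a truncation of the minimal $A$-free resolution of $k$, and $u$ satisfies condition (ii) of Theorem \ref{main}.\\

(c) Let $A=k[x,y]/(x^2,y^4)$, and define a $k$-algebra endomorphism by $u(x)=y^2$ and $u(y)=0$. Then $u(\m)\subset\m^2$. The module $L=A/(x)$ has an infinite minimal resolution in which every differential is multiplication by $x$. After base change along $u$, every differential becomes multiplication by $y^2$. So $\Tor^A_i(L,u_*A)=0$ for all $i>0$, and consequently $k$ does not lie in the thick subcategory generated by $u_*A$. Thus the results above do not follow from the inclusion $F(\m)\subset\m^2$ alone.
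\end{ex}

\section{Schemes}

For a noetherian scheme $X$, we write $D^b(\coh X)$ for the derived category of complexes with bounded coherent homology, and $k(x)$ for the residue field at $x\in X$. To globalize Theorem \ref{frob} we need a d\'evissage lemma. Arguments of this kind are standard, and a local-to-global principle plays the same role in \cite{BILMP}. We give the details in the form that we need.

\begin{lem}\label{devissage}
Let $X$ be a noetherian scheme and $\cT$ a thick subcategory of $D^b(\coh X)$. Assume that for each $x\in X$ there is an object $\cE\in\cT$ such that $k(x)$ is a direct summand of $\cE_x$ in $D(\cO_{X,x})$. Then $\cT=D^b(\coh X)$.
\end{lem}

\begin{proof}
By Appendix 5, it suffices to show that $\cO_Z\in\cT$ for every integral closed subscheme $Z$. By noetherian induction and Appendix 5 again, we may assume that $\cT$ contains every object supported on a proper closed subset of $Z$.

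Let $x$ be the generic point of $Z$. Choose $\cE\in\cT$ and morphisms
$$k(x)\xrightarrow{\alpha}\cE_x\xrightarrow{\beta}k(x)$$
with $\beta\alpha=\mathrm{id}$. By Appendix 6, $\alpha$ is the stalk of a morphism $\mathcal{J}\to\cE$, where $\mathcal{J}\subset\cO_Z$ is a nonzero coherent ideal.

Let $\mathcal{K}$ be the direct image of $k(x)$ under $\Spec k(x)\to X$. It is a quasi-coherent sheaf supported on $Z$, and it is the filtered union of its coherent subsheaves. By adjunction, $\beta$ corresponds to a morphism $\cE\to\mathcal{K}$. By Appendix 6, this morphism factors through a coherent subsheaf $\mathcal{L}\subset\mathcal{K}$.

The composition $\mathcal{J}\to\cE\to\mathcal{L}$ is an isomorphism at $x$, and so is the inclusion $\mathcal{J}\to\cO_Z$. Their cones are supported on proper closed subsets of $Z$, and hence lie in $\cT$. Both maps therefore become isomorphisms in the Verdier quotient $D^b(\coh X)/\cT$. The first one factors through $\cE$, which is zero in the quotient. So $\mathcal{J}$ and $\cO_Z$ are zero in the quotient. As $\cT$ is thick, $\cO_Z\in\cT$.
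\end{proof}

\begin{thm}\label{global}
Let $X$ be an $F$-finite noetherian scheme of characteristic $p>0$. Let $\cG$ be a generator of the category of perfect complexes on $X$, and let $\cM\in D^b(\coh X)$ have support $X$. Then $F^e_*(\cG\lotimes\cM)$ generates $D^b(\coh X)$ for every $e\geq1$. It is a strong generator if $X$ is separated.
\end{thm}

\begin{proof}
Since $F$ is finite, $F^e_*(\cG\lotimes\cM)$ lies in $D^b(\coh X)$. Let $\cT$ be the thick subcategory that it generates. The perfect complexes $\mathcal{P}$ with $F^e_*(\mathcal{P}\lotimes\cM)\in\cT$ form a thick subcategory containing $\cG$. So every perfect complex has this property.

Let $x\in X$. The stalk $\cM_x$ is not exact. By Theorem \ref{frob}, there is a bounded complex $P$ of finite free $\cO_{X,x}$-modules such that $k(x)$ is a direct summand of $F^e_*(P\otimes\cM_x)$. By Appendix 7, $P$ is a direct summand of $\mathcal{P}_x$ for some perfect complex $\mathcal{P}$ on $X$. Frobenius is the identity on the underlying space of $X$, so
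$$\big(F^e_*(\mathcal{P}\lotimes\cM)\big)_x=F^e_*(\mathcal{P}_x\lotimes\cM_x).$$
This complex has $k(x)$ as a direct summand. Lemma \ref{devissage} now gives $\cT=D^b(\coh X)$. The last assertion follows from Appendix 8.
\end{proof}

\begin{cor}\label{affine}
Let $A$ be an $F$-finite noetherian ring, and let $M$ be a finitely generated $A$-module with support $\Spec A$. Then $F_*M$ is a strong generator of the bounded derived category of finitely generated $A$-modules. In particular, this holds for $F_*A$.
\end{cor}

\begin{proof}
Take $X=\Spec A$ and $\cG=\cO_X$.
\end{proof}

Finally, Herzog's theorem has the following global form, which needs no finiteness assumption on $F$.

\begin{cor}\label{perfect}
Let $X$ be a noetherian scheme of characteristic $p>0$. An object $\cE$ of $D^b(\coh X)$ is perfect if and only if $\mathbf{L}F^*\cE$ has bounded homology.
\end{cor}

\begin{proof}
The pullback of a perfect complex is perfect. Conversely, assume that $\mathbf{L}F^*\cE$ has bounded homology, and put $A=\cO_{X,x}$ for a point $x$. Then $\Tor^A_j(\cE_x,F_*A)=0$ for large $j$. By Lemma \ref{zero}, Theorem \ref{main} and Corollary \ref{vanishing} (i), we have $\Tor^A_j(\cE_x,k(x))=0$ for large $j$. So the minimal free resolution of $\cE_x$ is finite, and $\cE$ is perfect in a neighbourhood of $x$.
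\end{proof}

\appendix
\section{Standard facts on resolutions and derived categories}

In 1--4, $(A,\m,k)$ and $(B,\n,l)$ are noetherian local rings. In 5--8, $X$ is a noetherian scheme.\\

1. (Gulliksen, Schoeller) The minimal free resolution $G$ of $k$ over $A$ is a graded-commutative DG algebra with divided powers. It is obtained from $G_0=A$ by Tate's adjunction of variables \cite[Theorem 6.3.5]{Av2}.

Let $G'$ be the corresponding resolution of $l$ over $B$. A local homomorphism $u:A\to B$ extends to a morphism $G\to G'$ of DG algebras with divided powers. Indeed, one successively sends each variable $x$ to an element whose boundary is the image of $\partial x$; see \cite[Chapter 1]{GL}. The natural map $\Tor^A(k,k)\to\Tor^B(l,l)$ is induced by any $u$-semilinear chain map between free resolutions that lifts $k\to l$.\\

2. (Serre) Let $K$ be the Koszul complex on a minimal set of $d$ generators of $\n$. For all large $\lambda$, the complex
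$$0\to\n^{\lambda-d}K_d\to\dots\to\n^{\lambda-1}K_1\to\n^\lambda K_0\to0$$
is exact \cite[Lemma 4.1.6]{Av2}.\\

3. Let $P$ be a complex of free modules with $P_i=0$ for $i<0$. Then $P\otimes-$ preserves quasi-isomorphisms. Chain maps from $P$ lift along surjective quasi-isomorphisms, and morphisms from $P$ in the derived category are homotopy classes of chain maps. See \cite[Section 1]{Av2} and \cite[Section 10.4]{We}.\\

4. Let $L\neq0$ be a finitely generated $A$-module. For $i\geq0$, the spaces $\Tor^A_i(L,k)$ and $\Ext^i_A(L,k)$ both have dimension equal to the rank of the $i$-th term of the minimal free resolution of $L$. So if either one vanishes, $L$ has finite projective dimension. If $\Ext^i_A(k,L)=0$ for some $i>\depth L$, then $L$ has finite injective dimension \cite{FFGR}, \cite{Rob}.\\

5. Every coherent sheaf on $X$ has a finite filtration whose quotients are nonzero ideal sheaves of integral closed subschemes \cite[Tag 01YF]{St}. By noetherian induction, every object of $D^b(\coh X)$ supported on a closed subset $W$ lies in the thick subcategory generated by the sheaves $\cO_Z$, with $Z\subset W$ integral and closed.\\

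6. Let $\mathcal{F}$ be a coherent sheaf and $\cE\in D^b(\coh X)$. A morphism $\mathcal{F}_x\to\cE_x$ in $D(\cO_{X,x})$ extends to an affine neighbourhood $U$ of $x$, since Ext commutes with localization. Let $\mathcal{I}$ be a coherent ideal defining $X\setminus U$. Then
$$\varinjlim_n\Hom(\mathcal{I}^n\mathcal{F},\cE)=\Hom(\mathcal{F}|_U,\cE|_U),$$
with morphisms taken in the derived categories. This is Deligne's formula \cite[Appendix]{Ha}, applied to the terms of a resolution of $\cE$ by injective quasi-coherent sheaves.

The functor $\Hom(\cE,-)$ commutes with filtered colimits of quasi-coherent sheaves, because local Ext sheaves and cohomology on a noetherian scheme do.\\

7. (Thomason) If $\mathcal{P}$ is a perfect complex on an open subset of $X$, then $\mathcal{P}\oplus\mathcal{P}[1]$ is the restriction of a perfect complex on $X$ \cite[Proposition 5.2.2]{TT}. A bounded complex of finite free $\cO_{X,x}$-modules extends to a neighbourhood of $x$. It is therefore a direct summand of the stalk of a perfect complex on $X$.\\

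8. An $F$-finite noetherian scheme is excellent and of finite dimension \cite{Ku2}. If $X$ is separated, quasi-excellent and of finite dimension, then $D^b(\coh X)$ has a strong generator \cite{Ao}. In that case every generator is strong, since it builds a strong generator in finitely many steps.

\end{document}
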